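\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,mathtools,hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\HH{\mathbb{H}}
\newcommand\VV{\mathbb{V}}
\newcommand\WW{\mathbb{W}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\pH{{}^{\mathfrak p}\!H}
\newcommand\pD{{}^{\mathfrak p}\!D}
\newcommand\ptau{{}^{\mathfrak p}\tau}
\newcommand\wt{\widetilde}
\newcommand\ul{\underline}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{Finiteness of Torelli Spaces and the Bobadilla--Koll\'ar Question}
\author{Claude}
\date{Autonomous unpublished manuscript}

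\begin{document}

\begin{abstract}
Let $S$ be a smooth aspherical variety with a quasi-finite map to a locally symmetric variety, such as a moduli space of curves or of abelian varieties. We show that the pullback of a morphism $f:X\to S$ to the universal cover of $S$ has finite-dimensional rational homology if and only if every $R^kf_*\QQ$ is a local system. For these bases, this answers the rational homology form of a question of Koll\'ar--Pardon and Fern\'andez de Bobadilla--Koll\'ar, with no compactness or properness hypothesis. We also show that the Torelli space of a smooth variety with a quasi-finite classical period map either is rationally acyclic or has infinite-dimensional homology, and that the first case requires the period map to be proper.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex and quasi-projective. Let $S$ be a smooth connected variety whose universal cover $\wt S$ is contractible, and let $f:X\to S$ be a morphism. Then $\wt X=X\times_S\wt S$ is a covering space of $X$ and a model for the homotopy fiber of $f$. The basic example is the period map from the moduli space of genus $g$ curves to that of principally polarized abelian varieties, both taken with level 3 structure. In this case $\wt X$ is Torelli space.

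Such covers tend to have infinite topology. Mess \cite{mess} proved that $H_1$ of Torelli space has infinite rank in genus 2, and Akita \cite{akita} that its total rational homology is infinite-dimensional when $g\geq7$. More precise results were obtained by Bestvina--Bux--Margalit \cite{bbm} and Gaifullin \cite{gaifullin}, and in the hyperelliptic case by Brendle--Childers--Margalit \cite{bcm}; see \cite{hain} for related problems. These arguments use special features of the moduli spaces involved.

A general explanation is suggested by a question of Koll\'ar--Pardon \cite{kp} and Fern\'andez de Bobadilla--Koll\'ar \cite{bk}, posed for proper maps: if $\wt X$ has the homotopy type of a finite complex, must $f$ be a fiber bundle? When $X$ and $S$ are compact, Koll\'ar and Pardon showed that $f$ is then surjective, and that it is a covering if it is generically finite. Liu--Maxim--Wang \cite{lmw} studied the homological form of the question, which asks whether the direct images of the constant sheaf are locally constant. They gave a positive answer over $\ZZ$ when $S$ is an abelian variety, and over $\QQ$ when $S$ is a compact ball quotient. The moduli spaces above are not compact, and their period maps need not be proper. Our main result answers the rational question in a setting that includes them.

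\begin{theorem}\label{main}
Let $S$ be a smooth connected aspherical variety that admits a quasi-finite morphism to a locally symmetric variety. For any morphism of varieties $f:X\to S$, the following are equivalent.
\begin{enumerate}
\item $H_*(\wt X,\QQ)$ is finite-dimensional.
\item $R^kf_*\QQ$ is a local system for every $k$.
\end{enumerate}
Moreover, if $H_k(\wt X,\QQ)$ is finite-dimensional for all $k\leq m$, then the perverse cohomology sheaves $\pH^k(Rf_*\QQ)$ are shifted local systems for all $k\leq m$.
\end{theorem}

Here a locally symmetric variety is the quotient of a Hermitian symmetric domain by a neat arithmetic group. The variety $X$ may be singular. For $S$ one may take any locally symmetric variety, of any rank, compact or not. By the Torelli theorem one may take the moduli space of curves of genus $g\geq2$ with level $\ell\geq3$ structure. In fact, the admissible $S$ form a basis for the Zariski topology of every smooth variety, because a small Artin neighborhood is aspherical and embeds in a power of the modular curve $\mathbb P^1-\{0,1,\infty\}$.

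\begin{corollary}\label{sub}
Let $S$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $X$ is smooth, connected and nonempty, with $\dim X\leq\dim S$, then $H_*(\wt X,\QQ)$ is finite-dimensional if and only if $f$ is finite and \'etale.
\item If $Z\subset S$ is a locally closed subvariety other than $\emptyset$ and $S$, then the preimage of $Z$ in $\wt S$ has infinite-dimensional rational homology.
\end{enumerate}
\end{corollary}

In particular, no nonempty locally closed subvariety $Z\subsetneq A_g$ or $Z\subsetneq M_g$ has a preimage in Siegel space or Teichm\"uller space with the homotopy type of a finite complex. This covers, for example, the divisors of Siegel modular forms and the loci of intermediate Jacobians.

The space $\wt X$ has infinitely many components when the image of $\pi_1(X)$ has infinite index. It is then natural to study a single component. Our second result does this with no assumption on the monodromy group.

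\begin{theorem}\label{thin}
Let $A=\Gamma\backslash D$ be a locally symmetric variety, let $X$ be a smooth connected variety, and let $X\to A$ be quasi-finite. Let $\mathcal T$ be a connected component of $X\times_AD$. If $H_*(\mathcal T,\QQ)$ is finite-dimensional, then $\mathcal T$ is rationally acyclic and $X\to A$ is finite.
\end{theorem}

Thus the failure of properness of a quasi-finite period map already forces infinite topology. For the period map of curves this gives Akita's conclusion for every $g\geq2$.

Our methods need coefficients of characteristic zero, and they do not show that $f$ is a topological fiber bundle. They bound the first degree in which the homology is infinite-dimensional but do not determine it.

\begin{question}
Does Theorem \ref{main} hold for noncompact $S$ with coefficients in $\mathbb F_p$?
\end{question}

As in \cite{lmw}, we compare $Rf_*\QQ$ with a locally constant complex, and must show that a complex with no cohomology on $\wt S$ is zero. This takes a vanishing theorem and a nonvanishing theorem in a tower of finite covers. The first adapts Gromov's argument for K\"ahler hyperbolic manifolds \cite{gromov} to perverse sheaves. The second twists by a variation of Hodge structure and then applies the familiar combination of Kodaira-type vanishing and Castelnuovo--Mumford regularity. Related inequalities for Euler characteristics of perverse sheaves appear in \cite{ap,at,am}; we do not use them.

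Section 2 collects background material. Section 3 contains the vanishing theorem. Section 4 contains the nonvanishing theorem and ends with the proofs of Theorem \ref{main} and Corollary \ref{sub}. Theorem \ref{thin} is proved in Section 5.

\section{Background}

\subsection{Locally Symmetric Varieties}\label{lsv}
Let $G$ be an adjoint semisimple group over $\QQ$ whose symmetric space $D$ is a Hermitian symmetric domain of dimension $N$. Let $\Gamma\subset G(\QQ)\cap G(\RR)^0$ be a neat arithmetic subgroup, and put $A=\Gamma\backslash D$. The group $\Gamma$ is torsion-free and residually finite. Write
\[
j:A\to\bar A,\qquad \iota:\bar A-A\to\bar A
\]
for the inclusions into the Baily--Borel compactification, which is projective. Put $\lambda=c_1(\omega_A)\in H^2(A,\QQ)$. We use three standard facts.

\begin{enumerate}
\item[(A1)] A positive multiple of $\lambda$ is the restriction of an ample class on $\bar A$ \cite{bb}.
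\item[(A2)] The image of $\lambda$ in $H^2(\Gamma,\RR)$ is represented by a bounded cocycle. This holds because the integrals of an invariant K\"ahler form over geodesic triangles in $D$ are bounded \cite{co}.
\item[(A3)] The representation $\Lambda^N\mathrm{Lie}(G)$ defines a polarizable variation of rational Hodge structure $\VV$ on $A$. Its local monodromy is unipotent, and its smallest nonzero Hodge subbundle is $F^N=\omega_A$. On a smooth toroidal compactification, the canonical extension of this line bundle is the pullback of an ample line bundle on $\bar A$ \cite[Proposition 3.4]{mumford}, \cite{harris}.
\end{enumerate}

\begin{lemma}\label{cusp}
Let $B$ be a disk and $\phi:B\to\bar A$ a holomorphic map with $\phi^{-1}(A)=B-\{0\}$. Then a generator of $\pi_1(B-\{0\})$ has infinite order in $\Gamma$.
\end{lemma}

\begin{proof}
Otherwise its image is trivial, and $\phi$ lifts to a map $B-\{0\}\to D$. In the Harish-Chandra realization, $D$ is the open unit ball of a norm on $\CC^N$. The lift is bounded, so it extends over $0$, and by the maximum principle the extension takes values in $D$. Hence $\phi(0)\in A$, a contradiction.
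\end{proof}

\subsection{Sheaves on Covering Spaces}\label{covers}
Sheaves have rational coefficients unless stated otherwise, constructibility is algebraic, and local systems have finite rank. We write $\dim H^*$ for total dimension.

Let $T'\to T$ be a connected Galois covering of a variety, with group $\pi$. A $\QQ\pi$-module $M$ determines a locally constant sheaf $\ul M$ on $T$; in tensor products we omit the underline. The functor $M\mapsto\ul M$ is exact. On bounded below derived categories its right adjoint is $F\mapsto R\Gamma(T',F)$. If $T'$ is contractible, the unit $M\to R\Gamma(T',\ul M)$ is an isomorphism. For a finite-dimensional $\pi$-module $W$ there is a natural Cartan--Leray isomorphism
\begin{equation}\label{CL}
H^k(T,F\otimes W)\cong H^k\big(\pi,R\Gamma(T',F)\otimes W\big).
\end{equation}

\subsection{Perverse Sheaves}
We follow \cite{bbd}. Direct image is left exact for the perverse $t$-structure under quasi-finite maps, and exact under finite maps. Tensoring with a local system is exact. On a smooth connected variety, a perverse subquotient of a shifted local system is again a shifted local system. We need the hard Lefschetz theorem in the following form.

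\begin{theorem}[Sabbah, Mochizuki \cite{mochizuki}]\label{HL}
Let $P$ be a semisimple perverse sheaf on a projective variety $T$, and let $\eta$ be an ample class. Then $\eta^k:H^{-k}(T,P)\to H^k(T,P)$ is an isomorphism for all $k\geq0$.
\end{theorem}

\subsection{Hodge Modules}\label{hodge}
Call a perverse sheaf \emph{of Hodge origin} if each of its simple constituents is a direct summand of the perverse sheaf underlying an algebraic polarizable pure Hodge module. By Saito's theory \cite{saito}, the sheaves $\pH^k(Rf_*\QQ)$ are of Hodge origin for every morphism $f$. So are the sheaves $\pH^k(Rf_*P)$ when $P$ is simple and of Hodge origin.

If $P$ is simple and of Hodge origin, with support $Z$, then
\begin{equation}\label{isotypic}
P^{\oplus r}\cong IC_Z(\WW)
\end{equation}
for some $r\geq1$ and some polarizable variation $\WW$, with quasi-unipotent local monodromy, on a smooth dense open subset of $Z$. Indeed, the isotypic components of the local system underlying a polarizable variation are subvariations \cite{deligne}.

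Let $Y$ be a smooth connected projective variety of dimension $d$, and let $U\subset Y$ be the complement of a simple normal crossings divisor. Let $\HH\neq0$ be a polarizable variation on $U$ with quasi-unipotent local monodromy, and let $a$ be maximal with $F^a\neq0$. Denote by $\mathcal H^{>-1}$ the Deligne extension whose residues have eigenvalues in $(-1,0]$. Define the vector bundle
\[
\cS(\HH)=\omega_Y\otimes F^a\mathcal H^{>-1}.
\]
It is the first nonzero step of the Hodge filtration on the Hodge module $IC_Y(\HH)$ \cite{saitok}.

\begin{theorem}[Saito]\label{saito}
\leavevmode
\begin{enumerate}
\item $H^q(Y,\cS(\HH)\otimes H)=0$ for every ample line bundle $H$ and every $q>0$.
\item The restriction map $IH^d(Y,\HH)\to H^d(U,\HH)$ has rank at least $\dim H^0(Y,\cS(\HH))$.
\end{enumerate}
\end{theorem}

Part (1) is a case of \cite[Proposition 2.33]{saito}. For (2), note that $IC_Y(\HH)$ is a subobject of the mixed Hodge module obtained by direct image from $U$. The Hodge filtrations of both begin in the same degree, so their first steps give an inclusion $\cS(\HH)\subset\cS'$. By strictness, the restriction map on $F^{a+d}$ is the inclusion $H^0(Y,\cS(\HH))\subset H^0(Y,\cS')$.

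\section{Homological Computations}

Fix a decreasing sequence of normal subgroups $\Gamma_i\subset\Gamma$ of finite index $d_i$, with trivial intersection. Put $R_i=\QQ[\Gamma/\Gamma_i]$. Call a sequence of vector spaces $(E_i)$ \emph{negligible} if $\dim E_i/d_i\to0$. The negligible sequences form a Serre subcategory of the category of all sequences; let $\mathcal Q$ be the quotient. For $F\in D^b_c(A)$, define
\[
h^k(F)=\big(H^k(A,F\otimes R_i)\big)_i\in\mathcal Q.
\]
This is a cohomological functor. We will show that it depends only on $\pH^kF$. The first step is to check that the boundary of $\bar A$ makes no contribution.

For a constructible complex $F$, put $|F|=\max_x\dim H^*(F_x)$.

\begin{lemma}\label{size}
Let $T$ be a projective variety with a fixed algebraic Whitney stratification. There is a constant $c$ such that every bounded complex $F$ constructible for this stratification satisfies
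\[
\dim H^*(T,F)\leq c|F|\qquad\text{and}\qquad|\ptau_{\geq0}F|\leq c|F|.
\]
\end{lemma}

\begin{proof}
Choose a finite triangulation compatible with the stratification, with $s$ simplices. Then $F$ is an iterated extension of at most $s|F|$ shifts of the sheaves $\QQ_\sigma$, where $\sigma$ is an open simplex and we extend by zero. There are finitely many such sheaves, so the first bound follows. The same argument gives $|Ru_*F'|\leq c'|F'|$ when $u$ is the inclusion of a stratum and $F'$ has locally constant cohomology on that stratum.

Now go through the strata in order of decreasing dimension. At a stratum of dimension $e$, with inclusion $u$, replace the current complex $F$ by the fiber of
\[
F\longrightarrow Ru_*\tau_{\geq-e}u^*F.
\]
The targets lie in $\pD^{\geq0}$ and the final complex lies in $\pD^{\leq-1}$. The final complex is therefore $\ptau_{\leq-1}$ of the original one. Each step multiplies $|F|$ by at most $1+c'$, which gives the second bound.
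\end{proof}

\begin{lemma}\label{stalk}
For $F\in D^b_c(A)$ and $x\in\bar A-A$, the cohomology of the stalk of $Rj_*(F\otimes R_i)$ at $x$ is negligible.
\end{lemma}

\begin{proof}
The complexes with this property form a triangulated subcategory. By induction on the dimension of the support, it suffices to treat $F=Ru_*L$, where $u:U\to A$ is the inclusion of a smooth connected locally closed subvariety and $L$ is a local system.

Choose a smooth projective compactification $v:U\to Y$ with simple normal crossings boundary such that $u$ extends to $\rho:Y\to\bar A$. By proper base change, the stalk is
\[
R\Gamma\big(\rho^{-1}(x),Rv_*(L\otimes R_i)\big).
\]
These coefficient complexes are constructible for a stratification independent of $i$. By Lemma \ref{size}, it is enough to bound their stalks at a point $y\in\rho^{-1}(x)$.

The cohomology of such a stalk is $H^*(\ZZ^r,L\otimes R_i)$, where $\ZZ^r$ is the local fundamental group at $y$. Lemma \ref{cusp}, applied to a diagonal disk through $y$, shows that $t=(1,\ldots,1)$ has infinite order in $\Gamma$. Its order $e_i$ in $\Gamma/\Gamma_i$ therefore tends to infinity. The element $t$ generates a direct factor of $\ZZ^r$ and has $d_i/e_i$ orbits on $\Gamma/\Gamma_i$. Hence
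\[
\dim H^*(\ZZ^r,L\otimes R_i)\leq2^r\dim(L\otimes R_i)^t\leq2^r\rk(L)\,d_i/e_i=o(d_i).\qedhere
\]
\end{proof}

\begin{proposition}\label{boundary}
Let $P$ be a perverse sheaf on $A$. The restriction maps
\[
H^k\big(\bar A,j_{!*}(P\otimes R_i)\big)\longrightarrow H^k(A,P\otimes R_i)
\]
have negligible kernel and cokernel.
\end{proposition}

\begin{proof}
Put $B_i=\iota^*Rj_*(P\otimes R_i)$. The cone of $j_{!*}(P\otimes R_i)\to Rj_*(P\otimes R_i)$ is $\iota_*\ptau_{\geq0}B_i$ \cite[1.4.23]{bbd}. Every $B_i$ is constructible for a fixed Whitney stratification of $\bar A$ adapted to $A$ and $P$. There are finitely many strata, so Lemma \ref{stalk} gives $|B_i|=o(d_i)$. Now apply both parts of Lemma \ref{size}.
\end{proof}

\begin{proposition}\label{cup}
For $F\in D^b_c(A)$, the rank $r_i$ of cup product with $\lambda$ on $H^*(A,F\otimes R_i)$ is $o(d_i)$.
\end{proposition}

\begin{proof}
Put $C(F)=R\Gamma(A,F\otimes\QQ\Gamma)$, a complex of right $\QQ\Gamma$-modules. We claim that it is represented by a bounded complex of finitely generated free modules, and that the natural map
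\[
C(F)\otimes^L_{\QQ\Gamma}M\longrightarrow R\Gamma(A,F\otimes M)
\]
is an isomorphism for every $\QQ\Gamma$-module $M$. Choose a finite triangulation of $\bar A$ compatible with $A$ and $F$. Both assertions are stable under extensions, so it suffices to check them for the sheaves $\QQ_\sigma$ with $\sigma\subset A$. For these they hold because $\ul M$ is constant on $\sigma$.

By L\"uck's approximation theorem \cite{luck}, the limit
\[
b(F)=\lim_i\frac{\dim H^*(A,F\otimes R_i)}{d_i}
\]
exists. It is the total von Neumann dimension of the reduced cohomology of $C(F)\otimes_{\QQ\Gamma}\ell^2\Gamma$.

Next we show that $\lambda$ acts by zero on $H^*(A,F\otimes\ell^2\Gamma)$. By (A2), $\lambda$ is represented by a bounded homogeneous cocycle $z$. The formula
\[
w(g_0,g_1)(x)=z(x,g_0,g_1)
\]
defines an equivariant cochain with values in $\ell^\infty\Gamma$ whose coboundary is $z$. So $\lambda$ maps to zero in $H^2(A,\ell^\infty\Gamma)$. Pointwise multiplication $\ell^\infty\Gamma\otimes\ell^2\Gamma\to\ell^2\Gamma$ is equivariant and extends scalar multiplication. Cup product with $\lambda$ is therefore cup product with this zero class.

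Let $F'$ be the cone of $\lambda:F\to F[2]$. The weakly exact sequence in reduced $\ell^2$-cohomology \cite[Theorem 1.21]{luckbook} now gives $b(F')=2b(F)$. On the other hand,
\[
\dim H^*(A,F'\otimes R_i)=2\dim H^*(A,F\otimes R_i)-2r_i.
\]
Dividing by $d_i$ and taking the limit completes the proof.
\end{proof}

\begin{proposition}\label{exact}
If $P$ is a perverse sheaf on $A$, then $h^k(P)=0$ for $k\neq0$. Consequently $h^0$ is exact on perverse sheaves, and there are natural isomorphisms
\[
h^k(F)\cong h^0(\pH^kF)\qquad\text{for }F\in D^b_c(A).
\]
\end{proposition}

\begin{proof}
We may assume that $P$ is simple. Then $P\otimes R_i$ is semisimple, since it is obtained by pulling $P$ back to a finite Galois cover and pushing forward. Hence $\bar P_i=j_{!*}(P\otimes R_i)$ is semisimple.

Let $\eta$ be the ample class from (A1). By Propositions \ref{boundary} and \ref{cup}, it acts on $H^*(\bar A,\bar P_i)$ with rank $o(d_i)$. By Theorem \ref{HL}, the groups $H^{\pm k}(\bar A,\bar P_i)$ are negligible for $k>0$. Another application of Proposition \ref{boundary} gives $h^{\pm k}(P)=0$. The remaining assertions follow from the long exact sequences and the perverse truncation triangles.
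\end{proof}

\section{Detecting Perverse Sheaves}

\begin{proposition}\label{nonzero}
Let $P$ be a nonzero perverse sheaf of Hodge origin on $A$. There is a local system $V$ on $A$ such that $h^0(P\otimes V)\neq0$.
\end{proposition}

\begin{proof}
By Proposition \ref{exact} and (\ref{isotypic}), we may assume that $P=IC_Z(\WW)$. Here $Z\subset A$ is closed and irreducible of dimension $d$, and $\WW\neq0$ is a polarizable variation on a smooth dense open subset $U\subset Z$. The case $d=0$ is clear, so assume that $d>0$.

Choose a smooth projective compactification $Y$ of $U$, with simple normal crossings boundary, that maps to a smooth toroidal compactification of $A$. It comes with a birational morphism $\rho:Y\to\bar Z$ to the closure of $Z$ in $\bar A$, and $\rho^{-1}(U)=U$. Let $\cL$ be the canonical extension to $Y$ of the Hodge bundle $F^N$ of $\VV|_U$. For unipotent local monodromy, canonical extensions commute with pullback. By (A3), $\cL$ is thus the pullback under $\rho$ of an ample line bundle, and so it is big.

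Fix a very ample line bundle $H$ on $Y$. By Kodaira's lemma there are an integer $m>0$ and an injection $H^{d+1}\to\cL^m$. Put
\[
V=\VV^{\otimes m},\qquad\WW_i=\WW\otimes R_i,\qquad\HH_i=\WW_i\otimes V,
\]
where $R_i$ is regarded as a variation of type $(0,0)$. Note that $m$ does not depend on $i$.

By Theorem \ref{saito}(1), we have $H^q(Y,\cS(\WW_i)\otimes H^{d+1-q})=0$ for all $q>0$. So $\cS(\WW_i)\otimes H^{d+1}$ is $0$-regular in the sense of Castelnuovo and Mumford, and is globally generated. Its rank is at least $d_i$, so it has at least $d_i$ independent sections. Because $\VV$ has unipotent local monodromy,
\[
\cS(\HH_i)=\cS(\WW_i)\otimes\cL^m\supset\cS(\WW_i)\otimes H^{d+1}.
\]
By Theorem \ref{saito}(2), the map $IH^d(Y,\HH_i)\to H^d(U,\HH_i)$ has rank at least $d_i$.

By the decomposition theorem, $R\rho_*IC_Y(\HH_i)$ is the direct sum of $IC_{\bar Z}(\HH_i)$ and a complex that vanishes on $U$. The preceding map therefore factors through $IH^d(\bar Z,\HH_i)$, and hence through
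\[
IH^d(Z,\HH_i)=H^0(A,P\otimes V\otimes R_i).
\]
This space has dimension at least $d_i$ for every $i$.
\end{proof}

\begin{proposition}\label{detect}
Let $S$ be a smooth connected variety of dimension $n$, and let $\phi:S\to A$ be quasi-finite. Let $C\in D^b_c(S)$, and suppose that each simple constituent of each $\pH^kC$ is either of Hodge origin or a shifted local system. If $H^k(S,C\otimes W)=0$ for all $k\leq m$ and all local systems $W$ on $S$, then $\pH^kC=0$ for all $k\leq m$.
\end{proposition}

\begin{proof}
Suppose not, and let $k\leq m$ be minimal with $\pH^kC\neq0$. Choose a simple subobject $P_0\subset\pH^kC$. If it is of Hodge origin, put $C'=C$ and $P=P_0$. Otherwise $P_0=L[n]$ for a local system $L$, and we put
\[
C'=C\otimes L^*,\qquad P=\QQ[n]\subset P_0\otimes L^*.
\]
In both cases $C'\in\pD^{\geq k}$, and $P$ is a simple subobject of $\pH^kC'$ of Hodge origin. Since $R\phi_*$ is left exact,
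\[
\pH^0(R\phi_*P)\subset\pH^0\big(R\phi_*\,\pH^kC'\big)=\pH^k(R\phi_*C').
\]
The sheaf on the left is of Hodge origin. It is nonzero: over a dense open subset of the image of the support of $P$, it is a shift of the direct image of a nonzero local system under a finite covering.

By Propositions \ref{exact} and \ref{nonzero}, there is a local system $V$ on $A$ with $h^k(R\phi_*C'\otimes V)\neq0$. But this object is represented by the sequence
\[
H^k\big(S,C'\otimes\phi^*(V\otimes R_i)\big),
\]
which is zero by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $K=Rf_*\QQ$, so that $R\Gamma(\wt S,K)=R\Gamma(\wt X,\QQ)$. If (2) holds, the finitely many nonzero cohomology sheaves of $K$ are constant of finite rank on the contractible space $\wt S$. The Leray spectral sequence gives (1).

Now suppose that $H_k(\wt X,\QQ)$ is finite-dimensional for $k\leq m$. Put
\[
M=\tau_{\leq m}R\Gamma(\wt S,K),
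\]
a complex of $\pi_1(S)$-modules with finite-dimensional cohomology. Then $\ul M\in D^b_c(S)$, and its perverse cohomology sheaves are shifted local systems. Adjunction gives a triangle
\[
\ul M\longrightarrow K\longrightarrow C\longrightarrow\ul M[1].
\]
Since $\wt S$ is contractible, $R\Gamma(\wt S,C)=\tau_{>m}R\Gamma(\wt S,K)$. By (\ref{CL}), $H^k(S,C\otimes W)=0$ for all $k\leq m$ and all local systems $W$.

Each simple perverse constituent of $C$ is a constituent of $K$ or of $\ul M$, so Proposition \ref{detect} applies. It shows that $\pH^k\ul M\to\pH^kK$ is an isomorphism for $k\leq m$. This proves the last assertion of the theorem. If (1) holds, take $m$ larger than every degree in which $H^*(\wt X,\QQ)$ or the perverse cohomology of $K$ is nonzero. Then $K$ is an iterated extension of shifted local systems, which gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{sub}]
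(1) If $f$ is finite and \'etale, then $\wt X$ is a finite union of copies of $\wt S$. Conversely, suppose that $H_*(\wt X,\QQ)$ is finite-dimensional. Then $Rf_*\QQ$ has locally constant cohomology. Since $X$ and $S$ are smooth, Verdier duality shows that $Rf_!\QQ$ does too. The Betti numbers of $H^*_c(f^{-1}(s),\QQ)$ are therefore independent of $s$.

The general fiber is finite because $\dim X\leq\dim S$, and a fiber of dimension $e$ has $H^{2e}_c\neq0$. So all fibers are finite, with the same cardinality $r$, and $r\geq1$. By Zariski's Main Theorem, $X$ is open in a normal variety $X'$ that is finite of degree $r$ over $S$. A fiber of $X'\to S$ has at most $r$ points, with equality only where the map is \'etale. Hence $X=X'$ and $f$ is \'etale.

(2) Suppose that the preimage of $Z$ has finite-dimensional homology. The direct image of $\QQ_Z$ is then a nonzero local system, so $Z$ is dense. Being locally closed, $Z$ is open, and (1) gives $Z=S$.
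\end{proof}

\section{Torelli Spaces with Arbitrary Monodromy}

Let $X\to A$ and $\mathcal T$ be as in Theorem \ref{thin}, and put $d=\dim X$. Throughout this section we assume that $H_*(\mathcal T,\QQ)$ is finite-dimensional. Let $t$ be the largest integer with $H^t(\mathcal T,\QQ)\neq0$.

By Zariski's Main Theorem, $X\to A$ factors as a dense open immersion $u:X\to X'$ followed by a finite morphism $\phi:X'\to A$, with $X'$ normal. Since $\pi_1(X)\to\pi_1(X')$ is surjective, these groups have the same image $\Lambda\subset\Gamma$. It is the deck group of $\mathcal T\to X$. We apply Section \ref{covers} to the corresponding $\Lambda$-cover of $X'$.

Put $K=Ru_*\QQ$ and $M=R\Gamma(\mathcal T,\QQ)$. Then
\begin{equation}\label{amplitude}
K\in\pD^{\geq d}(X'),\qquad\ul M\in\pD^{\leq d+t}(X'),
\end{equation}
and the counit of adjunction is a morphism $\ul M\to K$. For a complex $F$ on $X'$, we write $h^k(F)$ for $h^k(\phi_*F)$. Since $\phi$ is finite, Propositions \ref{exact} and \ref{nonzero} hold for complexes on $X'$ as well.

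\begin{lemma}\label{onto}
The map $\pH^k\ul M\to\pH^kK$ is surjective for every $k$.
\end{lemma}

\begin{proof}
The counit induces a split surjection on derived sections over the $\Lambda$-cover; the splitting is the unit. By (\ref{CL}), the map $h^k(\ul M\otimes V)\to h^k(K\otimes V)$ is surjective for every local system $V$ on $A$. Let $Q$ be the cokernel of the map in the statement. Proposition \ref{exact} gives $h^0(Q\otimes V)=0$ for every $V$. Since $Q$ is of Hodge origin, it is zero by Proposition \ref{nonzero}.
\end{proof}

\begin{lemma}\label{corner}
The largest $k$ with $\pH^kK\neq0$ is $d+t$.
\end{lemma}

\begin{proof}
It is at most $d+t$ by Lemma \ref{onto} and (\ref{amplitude}). For a finite-dimensional $\Lambda$-module $W$, define
\[
e^p(W)=\big(H^p(\Lambda,W\otimes R_i)\big)_i\in\mathcal Q.
\]
The isomorphism (\ref{CL}) gives a spectral sequence in $\mathcal Q$:
\[
E_2^{p,q}=e^p\big(H^q(\mathcal T,\QQ)\otimes W\big)\Longrightarrow h^{p+q}(K\otimes W)=h^0\big(\pH^{p+q}K\otimes W\big).
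\]
Let $I$ be the set of $p$ such that $e^p(W)\neq0$ for some $W$. It is finite, because $\Lambda$ acts freely and properly on the contractible manifold $D$. It is nonempty, because $\pH^dK\neq0$ and so the abutment is nonzero for some $W$ by Proposition \ref{nonzero}. Put $a=\min I$ and $b=\max I$. For every $W$, the $E_2$ page lies in the rectangle $[a,b]\times[0,t]$. No nonzero differential enters or leaves the corners $(a,0)$ and $(b,t)$.

Choosing $W$ with $e^a(W)\neq0$ shows that $\pH^aK\neq0$, so $a\geq d$ by (\ref{amplitude}). Now choose $W_0$ with $e^b(W_0)\neq0$, and take $W=H^t(\mathcal T,\QQ)^*\otimes W_0$. Then $W_0$ is a direct summand of $H^t(\mathcal T,\QQ)\otimes W$, so $E_2^{b,t}\neq0$. Hence $\pH^{b+t}K\neq0$, and $b+t\geq a+t\geq d+t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Put $Z=X'-X$. We claim that $\pH^{d+t}K$ has no nonzero quotient $Q$ supported on $Z$. By Lemma \ref{onto}, such a $Q$ is also a quotient of $\pH^{d+t}\ul M$. By (\ref{amplitude}),
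\[
\mathrm{Hom}\big(\pH^{d+t}\ul M,Q\big)=\mathrm{Hom}\big(\ul M[d+t],Q\big)=\mathrm{Hom}\big(\ul M[d+t]|_Z,Q\big).
\]
Since $\dim Z<d$, the complex $\ul M[d+t]|_Z$ lies in $\pD^{\leq-1}(Z)$. The last group therefore vanishes, which proves the claim.

If $t>0$, then $\pH^{d+t}K$ is itself supported on $Z$, because $X$ is smooth. It is nonzero by Lemma \ref{corner}, contradicting the claim. Thus $t=0$, and $\mathcal T$ is rationally acyclic.

By Lemma \ref{corner} and (\ref{amplitude}), the complex $K[d]=Ru_*\QQ[d]$ is now perverse. It has no nonzero subobject supported on $Z$ by adjunction, and no such quotient by the claim. So it is the intersection complex of $X'$, which is self-dual. It follows that $Ru_*\QQ\cong u_!\QQ$. At a point of $Z$, the stalk of $u_*\QQ$ is nonzero because $X$ is dense, while that of $u_!\QQ$ is zero. Hence $Z$ is empty and $X\to A$ is finite.
\end{proof}

\end{document}
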